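\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CZF{\mathrm{CZF}}
\newcommand\IZF{\mathrm{IZF}}
\newcommand\IZFr{\mathrm{IZF}^{\mathrm{rec}}}
\newcommand\ZF{\mathrm{ZF}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\NID{\mathrm{NID}}
\newcommand\REA{\mathrm{REA}}
\newcommand\RRS{\mathrm{RRS}}
\newcommand\RDC{\mathrm{RDC}}
\newcommand\DC{\mathrm{DC}}
\newcommand\PAx{\mathrm{PAx}}
\newcommand\Sep{\mathrm{Sep}}
\newcommand\CC{\mathrm{AC}_\omega}
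\newcommand\TC{\mathrm{TC}}
\newcommand\val{\mathrm{val}}
\newcommand\set[1]{\{#1\}}
\newcommand\nil{\langle\rangle}

\title{Independence of Non-deterministic Inductive Definitions\\ and of Relation Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Constructive topologists often add set existence principles to Aczel's set theory $\CZF$, without knowing whether $\CZF$ proves them already. We show for three such principles that it does not. This introduction describes the principles and the work that led to them, and then outlines our results.

\subsection*{Constructive set theory}

The theory $\CZF$ has intuitionistic logic and the axioms of Extensionality, Pairing, Union, Infinity, $\in$-Induction, Bounded Separation, Strong Collection and Subset Collection \cite{AR}. We say that $b$ \emph{collects} $\phi$ on $a$ if $\forall x\in a\,\exists y\in b\,\phi$ and $\forall y\in b\,\exists x\in a\,\phi$. Strong Collection provides such a $b$ whenever $\forall x\in a\,\exists y\,\phi$. Given the other axioms, Subset Collection is equivalent to \emph{Fullness}: for all $a$ and $b$ there is a set of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes one of them. Adding Powerset and unbounded Separation ($\Sep$) gives $\IZF$.

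A transitive inhabited set $A$ is \emph{regular} if, for every $a\in A$, each total relation from $a$ to $A$ is collected by a member of $A$. The \emph{regular extension axiom} $\REA$ says that every set is included in a regular set. A \emph{base} is a set on which every total relation includes a function. Countable choice $\CC$ says that $\omega$ is a base, and the \emph{presentation axiom} $\PAx$ says that every set is an image of a base. We write $\DC$ and $\RDC$ for dependent choice on sets and on classes.

\subsection*{Non-deterministic inductive definitions}

Without Powerset, the points of a formal space or the prime ideals of a ring may form a proper class. For many purposes it is enough that a set generates this class.

\begin{definition*}
A \emph{rule} on a set $X$ is a pair $(a,b)$ of subsets of $X$. A subset $Y\subseteq X$ is \emph{closed} under it if $a\subseteq Y$ implies that $b\cap Y$ is inhabited. A set $G$ \emph{generates} a class $\mathcal C$ of subsets of $X$ if $G\subseteq\mathcal C$ and, whenever $x\in Y\in\mathcal C$, there is a $Z\in G$ with $x\in Z\subseteq Y$.

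The principle $\NID$ says that for each set of rules on a set $X$, some set generates the class of closed subsets. \emph{Elementary} $\NID$, or $\NID_1$, is its restriction to rules in which $a$ is a singleton. In $\NID_2$ the sets $a$ have the form $\set{x,x'}$, and in \emph{finitary} $\NID$ they are finitely enumerable.
\end{definition*}

These principles follow from Powerset. Their history is as follows.
\begin{itemize}
\item Van den Berg introduced them in \cite{vdB}, and used them to obtain in set theory results on formal spaces that Palmgren had proved in type theory.
\item Aczel, Ishihara, Nemoto and Sangu introduced the \emph{set generation axiom} for the same purpose and derived it from $\RDC$ \cite{AINS}. It is equivalent to finitary $\NID$ \cite{vdB}.
\item Ishihara and Nemoto showed that the restriction of $\NID$ to rules with $a=\emptyset$ is equivalent to Fullness \cite{IN}.
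\item Hirata, Ishihara, Kawai and Nemoto showed that several theorems of constructive topology are equivalent to elementary or to finitary $\NID$ \cite{HIKN}.
\end{itemize}
The equivalences were taken as evidence that these theorems go beyond $\CZF$. As far as we know, it has remained open whether $\CZF$ proves the elementary or the finitary principle, and whether the two differ.

\subsection*{Relation reflection}

Aczel isolated the part of $\RDC$ that is provable in $\ZF$ \cite{Acz}.

\begin{definition*}
The \emph{relation reflection scheme} $\RRS$ says, for classes $A$ and $R$: if $\forall x\in A\,\exists y\in A\,R(x,y)$, then each subset of $A$ is included in a set $b\subseteq A$ with $\forall x\in b\,\exists y\in b\,R(x,y)$.
\end{definition*}

He proved that $\RDC$ is equivalent to $\DC+\RRS$. The question whether $\CZF$ proves $\RRS$ was left open. Friedman, Gitman and Kanovei showed that reflection can fail in $\ZFC$ without Powerset \cite{FGK}. This answers the question for $\CZF$ without Fullness. A classical model can do no more, because Fullness and excluded middle together imply Powerset.

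\subsection*{In this paper}

\begin{theorem*}
Suppose that $\ZF$ is consistent.
\begin{enumerate}
\item $\CZF+\REA+\CC$ does not prove elementary $\NID$.
\item $\CZF$ with elementary $\NID$ does not prove finitary $\NID$.
\item $\CZF+\Sep+\REA+\PAx+\DC$ is consistent with the negation of an instance of $\RRS$.
\end{enumerate}
\end{theorem*}

Our presentation of realizability follows Stekelenburg's thesis \cite{Ste}. It characterizes realizability by a few properties, chiefly \emph{weak genericity} and \emph{tracking}, over base categories that need not satisfy choice, and then derives facts about modest sets from these properties alone. We do the same for the subcountable sets. Weak genericity and tracking also enter the proof that a certain forcing is distributive, which gives part (1). Part (3) uses a change of base.

Section \ref{inacc} shows that if $\CZF$ proves the existence of a generating set, then every \emph{inaccessible class} that contains the rules contains such a set (Theorem \ref{transfer}). Section \ref{real} gets an inaccessible class from realizability. Section \ref{sites} gives a condition under which a class stays inaccessible after forcing. Section \ref{apps} proves the three parts, as Theorems \ref{elem}, \ref{fin} and \ref{rrs}.

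\section{Inaccessible classes}\label{inacc}

In this section we turn underivability in $\CZF$ into a question about classes in $\IZF$. A class may be given by a new predicate symbol, which is then allowed in all axiom schemes.

\subsection{Closure statements}

\begin{definition}
A \emph{closure statement} is a sentence
\[ \forall\vec x\,\bigl(\theta(\vec x)\to\exists y\,\forall u\,\psi(\vec x,y,u)\bigr) \]
in which $\theta$ and $\psi$ are bounded. A class $S$ \emph{witnesses} it if for all $\vec x\in S$ with $\theta(\vec x)$ there is a $y\in S$ with $\forall u\,\psi(\vec x,y,u)$.
\end{definition}

Here $u$ ranges over all sets, including those outside $S$.

\begin{example}
Pairing, Union, Infinity, the instances of Bounded Separation and $\CC$ are closure statements in which $u$ does not occur. In Fullness and $\REA$, the variable $u$ ranges over total relations. In $\NID_1$ and $\NID_2$ it ranges over closed sets.
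\end{example}

\begin{definition}
A transitive class $S$ is \emph{inaccessible} if
\begin{itemize}
\item it witnesses Pairing, Union, Infinity, Bounded Separation and Fullness;
\item it is \emph{regular}: if $a\in S$ and $\forall x\in a\,\exists y\in S\,\phi$, then some $b\in S$ collects $\phi$ on $a$. The formula $\phi$ and its parameters are arbitrary.
\end{itemize}
\end{definition}

\subsection{Two stages}

An inaccessible class is a model of $\CZF$. But relativizing a proof to $S$ also restricts $u$ to $S$. To lift this restriction we use a Kripke model with $S$ at the first stage and the whole universe at the second.

\begin{theorem}[transfer]\label{transfer}
Let $\Gamma$ be a set of closure statements, and let $\Psi$ be a closure statement that is provable in $\CZF+\Gamma$. Then $\IZF+\Gamma$, with axioms saying that $S$ is inaccessible and witnesses $\Gamma$, proves that $S$ witnesses $\Psi$.
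\end{theorem}

\begin{proof}
We define a translation $\phi^0$ of the formulas $\phi$ of set theory, for parameters in $S$. It fixes atomic formulas and $\bot$, commutes with $\land$ and $\lor$, and satisfies
\begin{align*}
(\exists x\,\phi)^0 &= \exists x\in S\,\phi^0,\\
(\phi\to\chi)^0 &= (\phi^0\to\chi^0)\land(\phi\to\chi),\\
(\forall x\,\phi)^0 &= (\forall x\in S\,\phi^0)\land\forall x\,\phi.
\end{align*}
These are Kripke's clauses at the first stage. Hence $\phi^0$ implies $\phi$, and the translation is sound for intuitionistic logic.

Because $S$ is transitive, $(\forall x\in a\,\phi)^0$ is equivalent to $\forall x\in a\,\phi^0$, and likewise for $\exists$. So $\phi^0\leftrightarrow\phi$ for bounded $\phi$, and therefore $(\forall u\,\psi)^0\leftrightarrow\forall u\,\psi$ for bounded $\psi$. It follows that the translation of a closure statement holds if and only if the statement is true and $S$ witnesses it.

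This takes care of $\Gamma$ and of all axioms of $\CZF$ except three. Those three are true in $\IZF$, so we only have to check their clauses at the first stage.
\begin{itemize}
\item For Extensionality, $(\forall z(z\in x\leftrightarrow z\in y))^0$ implies $\forall z(z\in x\leftrightarrow z\in y)$, and so $x=y$.
\item For $\in$-Induction, the translated hypothesis says that $\forall z\in x\,\phi^0(z)$ implies $\phi^0(x)$ for $x\in S$. Apply $\in$-Induction to $x\in S\to\phi^0(x)$.
\item For Strong Collection, the translated hypothesis is $\forall x\in a\,\exists y\in S\,\phi^0$. By regularity some $b\in S$ collects $\phi^0$ on $a$, and this is the translated conclusion.
\end{itemize}
By soundness $\Psi^0$ holds, so $S$ witnesses $\Psi$.
\end{proof}

\subsection{Regular sets}

We will verify $\REA$ twice, both times with the usual construction from well-founded trees. Let $(B_i)_{i\in I}$ be a family of sets, and call a set \emph{narrow} if it is an image of some $B_i$. In $\IZF$ the well-founded trees $\sup(i,f)$, where $f$ maps $B_i$ to trees, form a set $W$. Put $\val(\sup(i,f))=\set{\val(f(j))\mid j\in B_i}$.

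\begin{lemma}\label{regsets}
Suppose that each total relation on a narrow set is collected by a narrow set. Then $\val[W]$ contains every $a$ for which all members of the transitive closure $\TC(\set a)$ are narrow, and it is regular if there is such an $a$.
\end{lemma}

\begin{proof}
Each member of $\val[W]$ is a narrow subset of $\val[W]$. Conversely, let $x\subseteq\val[W]$ be narrow. The relation $\set{(z,t)\in x\times W\mid \val(t)=z}$ is collected by the range of some $f:B_i\to W$, and then $x=\val(\sup(i,f))$. So the members of $\val[W]$ are exactly its narrow subsets. The first claim follows by $\in$-Induction, and the second follows from the hypothesis.
\end{proof}

\section{Realizability}\label{real}

We state weak genericity and tracking for Kleene's first model in the language of set theory, and derive from them that the hereditarily subcountable sets are inaccessible. Over $\ZFC$ the results of this section are essentially known \cite{McC,Lub,Str,BM}. We include proofs because we also need them over a base with only countable choice.

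\subsection{Characteristic properties}

\begin{definition}
A set $A\subseteq\omega$ is \emph{stable} if $\neg\neg(n\in A)$ implies $n\in A$ for all $n\in\omega$. The theory $\IZFr$ is $\IZF$ with the following principles.
\begin{itemize}
\item \emph{Weak genericity}: each subset of $\omega$ is an image of a stable set.
\item \emph{Tracking}: if $A$ is stable and $\forall n\in A\,\exists y\,\phi(n,y)$, then some function $f$ on $A$ satisfies $\forall n\in A\,\phi(n,f(n))$. Moreover, each function $A\to\omega$ is a restriction of a partial recursive function.
\end{itemize}
\end{definition}

We use McCarty's realizability model $V(\mathcal K)$ \cite{McC,Rat}. Its elements are sets of pairs $(n,x)$ with $n\in\omega$ and $x\in V(\mathcal K)$. Unbounded quantifiers are realized uniformly. A realizer of $\forall x\in a\,\phi$ amounts to an index $e$ such that $e\cdot n$ realizes $\phi(x)$ for all $(n,x)\in a$. Every number realizes $\neg\phi$ if $\phi$ has no realizer, and otherwise none does. The natural numbers have names $\bar n$, and on arithmetic the interpretation agrees with Kleene's. Provably in $\ZF$, each theorem of $\IZF$ is realized. Provably in $\ZFC$, so are $\PAx$ and $\RDC$.

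\begin{proposition}\label{sound}
Provably in $\ZF+\CC$, each axiom of $\IZFr$ is realized.
\end{proposition}

\begin{proof}
For $A\subseteq\omega$ let $\bar A=\set{(n,\bar n)\mid n\in A}$. If $\bar n\in\bar A$ has a realizer, then $n\in A$ and we can compute a realizer from $n$. So a single number realizes the stability of every $\bar A$. Conversely, from a realizer of the stability of $x$ we compute a realizer of $x=\bar A$, where $A$ is the set of $n$ for which $\bar n\in x$ is realizable. We may therefore let stable sets range over the names $\bar A$.

For weak genericity, let $x$ name a subset of $\omega$ and put $A=\set{\langle n,m\rangle\mid m\text{ realizes }\bar n\in x}$. The first projection maps $\bar A$ onto $x$.

For tracking, let $e$ realize $\forall n\in\bar A\,\exists y\,\phi$. By Collection and $\CC$ choose $y_n$ for $n\in A$ such that $e\cdot n$ realizes $\phi(\bar n,y_n)$. Then $\set{(n,\langle\bar n,y_n\rangle)\mid n\in A}$, with the pairing of the model, names a choice function. It is single valued because $\bar n=\bar m$ is realizable only if $n=m$, and all required realizers are computable from $e$. Finally, a realizer of $\forall n\in\bar A\,\exists k\in\omega\,(f(n)=k)$ computes $k$ from $n$, and so gives an index for $f$.
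\end{proof}

The second-order arithmetic of the base is visible in the model. For a formula $\theta$ of second-order arithmetic, let $\theta^s$ be the result of putting $\neg\neg$ in front of each subformula and restricting the set quantifiers to stable sets.

\begin{lemma}\label{neg}
If $\theta(\vec n,\vec A)$ is true, then every number realizes $\theta^s$ at the names $\bar n_i$ and $\bar A_j$. Otherwise no number does.
\end{lemma}

\begin{proof}
Since $\theta^s$ is a negation, it is realized by all numbers or by none. We proceed by induction on $\theta$. A true implication or universal statement is realized, under its double negation, by an index of a constant function. For the set quantifiers we use that the stable names are, up to realizable equality, the names $\bar A$. The other cases are immediate.
\end{proof}

\subsection{Subcountable sets}

We now reason in $\IZFr$. A set is \emph{subcountable} if it is an image of a subset of $\omega$, or equivalently of a stable set. Let $H$ be the class of those $x$ for which all members of $\TC(\set x)$ are subcountable. Thus the members of $H$ are exactly its subcountable subsets.

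\begin{theorem}\label{H}
The class $H$ is inaccessible, contains all subsets of its members, and witnesses $\CC$ and $\REA$. If $b\in H$ and $\forall x\in b\,\exists y\in b\,\phi(x,y)$, then each $x_0\in b$ starts a sequence $(x_n)$ in $b$ with $\phi(x_n,x_{n+1})$ for all $n$.
\end{theorem}

\begin{proof}
Clearly $H$ is transitive, contains $\omega$, and is closed under pairs and subsets. Let $a\in H$ and let $p:A\to a$ be onto, with $A$ stable.

\emph{Unions.} Tracking chooses surjections $q_n$ from subsets of $\omega$ onto the sets $p(n)$. Then $\langle n,m\rangle\mapsto q_n(m)$ maps a subset of $\omega$ onto $\bigcup a$.

\emph{Regularity and choice.} If $\forall x\in a\,\exists y\in H\,\phi$, tracking gives $f:A\to H$ with $\phi(p(n),f(n))$. The range of $f$ lies in $H$ and collects $\phi$. Since $\omega$ is stable and $H$ is closed under subsets, $H$ witnesses $\CC$. If $\forall x\in a\,\exists y\in a\,\phi$, tracking gives $g:A\to A$ with $\phi(p(n),p(g(n)))$, and iterating $g$ gives the required sequences.

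\emph{Fullness.} Let $b\in H$ and let $q:B\to b$ be onto, with $B\subseteq\omega$. For each index $e$ that maps $A$ into $B$, put $r_e=\set{(p(n),q(e\cdot n))\mid n\in A}$. These relations form a member of $H$. By tracking, each total relation from $a$ to $b$ includes some $r_e$.

\emph{Regular extensions.} The set $\TC(\set a)$ is a countable union of members of $H$, so it is the image of a stable set $I$. By tracking choose for each $i\in I$ a stable $B_i$ that maps onto the $i$th member of $\TC(\set a)$. By tracking again, this family satisfies the hypothesis of Lemma \ref{regsets}. So $\val[W]$ is a regular set that contains $a$, and its members are subcountable.

Say that $\langle i,e\rangle$ \emph{codes} $\sup(i,f)$ if $e\cdot n$ codes $f(n)$ for all $n\in B_i$. By induction on trees, no number codes two trees. By induction and tracking, each tree has a code. So $W$ is subcountable and $\val[W]\in H$.
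\end{proof}

\begin{corollary}\label{Hmodel}
The class $H$ is a model of $\CZF+\Sep+\REA+\PAx+\DC$.
\end{corollary}

\begin{proof}
Only $\PAx$ remains. A function from a stable set to $H$ belongs to $H$, so the stable sets are bases in $H$.
\end{proof}

\section{Distributive sites}\label{sites}

We want to add a closed set to the universe while keeping a given class inaccessible. This section, which takes place in $\IZF$, shows that a distributive law suffices.

\subsection{Forcing}

\begin{definition}
A \emph{site} is an inhabited poset $P$, in which larger conditions are stronger, with a monotone operator $J$ on its upsets such that
\[ U\subseteq JU,\qquad JJU\subseteq JU,\qquad JU\cap JV\subseteq J(U\cap V), \]
and such that $U$ is inhabited whenever $JU$ is. The site is \emph{$S$-distributive} if
\[ \bigcap_{x\in a}JU_x\subseteq J\Bigl(\bigcap_{x\in a}U_x\Bigr) \]
for each $a\in S$ and each family $(U_x)_{x\in a}$ of upsets.
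\end{definition}

The fixed points of $J$ form a complete Heyting algebra. Grayson proved in $\IZF$ that the universe of names over such an algebra is a model of $\IZF$ \cite{Gra}. We take a name to be a set of pairs of a name and a truth value, and write $p\Vdash\phi$ if $p$ belongs to the truth value of $\phi$. A formula is \emph{forced} if every condition forces it. If $p\in JU$ and all members of $U$ force $\phi$, then $p\Vdash\phi$.

Each set $a$ has the name $\check a=\set{(\check x,P)\mid x\in a}$. A class $S$ gives a predicate $\check S$ in the same way, and the axiom schemes remain forced for formulas that contain it. For sets and classes alike,
\begin{align*}
p\Vdash\forall x\in\check S\,\phi(x)&\iff \forall x\in S\ p\Vdash\phi(\check x),\\
p\Vdash\exists x\in\check S\,\phi(x)&\iff p\in J\set{q\mid\exists x\in S\ q\Vdash\phi(\check x)}.
\end{align*}

\begin{lemma}[absoluteness]\label{abs}
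If $\phi$ is bounded, then $p\Vdash\phi(\check a_1,\dots,\check a_n)$ if and only if $\phi(a_1,\dots,a_n)$.
\end{lemma}

\begin{proof}
For a proposition $\theta$ put $\delta(\theta)=\set{p\in P\mid\theta}$. If $J\delta(\theta)$ is inhabited then $\theta$ holds, so $J$ fixes $\delta(\theta)$. It follows that $\delta$ preserves implication and all meets and joins. By $\in$-Induction the truth value of $\check a=\check b$ is $\delta(a=b)$, and then that of $\check a\in\check b$ is $\delta(a\in b)$. The lemma follows by induction on $\phi$.
\end{proof}

In particular, each family of names $(y_j)_{j\in B}$ names a function $\check j\mapsto y_j$ on $\check B$.

\subsection{Preservation}

\begin{proposition}\label{pres}
Let $S$ be inaccessible and let the site be $S$-distributive. Then it is forced that $\check S$ is inaccessible. If $S$ witnesses $\CC$ or $\REA$, then it is forced that $\check S$ does.
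\end{proposition}

\begin{proof}
Transitivity is clear. Lemma \ref{abs} handles the closure statements in which $u$ does not occur.

Let $a\in S$, let $C$ be a set or class, and suppose that $p\Vdash\forall x\in\check a\,\exists y\in\check C\,\phi$, where $\phi$ may contain arbitrary names. For $x\in a$ let $U_x=\set{q\mid\exists y\in C\ q\Vdash\phi(\check x,\check y)}$. Then $p\in JU_x$ for all $x\in a$. By distributivity $p\in JU$, where $U$ consists of the $q$ such that
\[ \forall x\in a\,\exists y\in C\ \ q\Vdash\phi(\check x,\check y). \]
So it suffices to force each conclusion at every $q\in U$. There we have a total relation of the ground model.
\begin{itemize}
\item If $C=S$, some $b\in S$ collects this relation, and $q$ forces that $\check b$ collects $\phi$. So $\check S$ is regular.
\item If $C\in S$ is a regular set and $a\in C$, we find such a $b$ in $C$. So $\check C$ is regular.
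\item Let $C\in S$ and let $F\in S$ witness Fullness for $a$ and $C$. Then the relation includes some $r\in F$, and $q$ forces that $\phi$ holds on $\check r$. So $\check F$ witnesses Fullness for $\check a$ and $\check C$.\qedhere
\end{itemize}
\end{proof}

Theorem \ref{transfer} also requires the extra axioms to be true in the extension.

\begin{lemma}\label{true}
Assume $\PAx$ and $\RDC$, and let the site be $\set\omega$-distributive. Then $\CC$ and $\REA$ are forced.
\end{lemma}

\begin{proof}
Suppose that $p$ forces a relation $R$ to be total on $\check\omega$. By distributivity we may assume that for each $n$ there is a name $y$ with $p\Vdash(\check n,y)\in R$. By $\RDC$ choose such names $y_n$. They name a function inside $R$.

For $\REA$, fix a name $a$, and let $B_0$ consist of $a$ and all names that occur hereditarily in it. For each set $\mathcal B$, Collection and $\PAx$ give a set of bases such that each subset of each $P\times B$ with $B\in\mathcal B$ is an image of one of them. Iterate this with $\RDC$ and take the union. We get a set $\mathcal B\ni B_0$ such that each subset of each $P\times B$ with $B\in\mathcal B$ is an image of a base in $\mathcal B$.

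In the extension we apply Lemma \ref{regsets} to the family of all subsets of members of $\check{\mathcal B}$. Each member of $\TC(\set a)$ is included in the range of the function $\check z\mapsto z$ on $\check B_0$, so it is narrow. For the hypothesis of the lemma it is enough to consider a relation $R$ on a subset $x$ of some $\check B$, with $B\in\mathcal B$. Put
\[ E=\set{(q,j)\in P\times B\mid q\Vdash \check j\in x\land(\check j,y)\in R\text{ for some name }y}. \]
Take a base $B'\in\mathcal B$ and a surjection $k\mapsto(q_k,j_k)$ from $B'$ onto $E$. Choose a witnessing name $y_k$ for each $k\in B'$. The name
\[ c=\set{(y_k,\ J\set{q\mid q\geq q_k})\mid k\in B'} \]
is forced to be an image of a subset of $\check B'$. Each condition that forces $R$ to be total on $x$ forces that $c$ collects $R$ on $x$.
\end{proof}

\section{Applications}\label{apps}

We now prove the three independence results. Throughout we assume that $\ZF$ is consistent.

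\subsection{Elementary definitions}

Call a set $z\subseteq\omega^{<\omega}$ \emph{pruned} if for each $s\in z$ there is a $k$ with $s^\frown k\in z$. The pruned sets are the closed sets for the elementary rules $(\set s,\set{s^\frown k\mid k\in\omega})$, and these rules form a member of $H$.

We work in $\IZFr$ and add a pruned tree that includes no pruned tree from $H$. The conditions are trees without branches. A union of such trees may have a branch, and this is the obstacle to distributivity. But the index sets in $H$ are subcountable, so we can give each tree its own numbers with which to label new nodes.

\begin{definition}
A \emph{tree} is a subset of $\omega^{<\omega}$ that contains $\nil$ and is closed under initial segments. A tree $w$ is \emph{branchless} if no $f:\omega\to\omega$ satisfies $\forall m\,\neg\neg(f{\restriction}m\in w)$. Let $P$ be the set of branchless trees, ordered by inclusion.

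A \emph{supply} is an injective function $\ell:\omega\to\omega$. We write $w\sqsubseteq_\ell v$ if $w\subseteq v$ and each $s\in v$ lies in $w$ or ends in a value of $\ell$. For an upset $U\subseteq P$ we put
\[ w\in JU\iff\text{for all $w'\supseteq w$ in $P$ and all supplies $\ell$ there is a $v\in U$ with $w'\sqsubseteq_\ell v$.} \]
\end{definition}

\begin{lemma}\label{dist}
This is an $H$-distributive site.
\end{lemma}

\begin{proof}
The tree $\set{\nil}$ is branchless. The set $JU$ is an upset that depends monotonically on $U$, and $U$ is inhabited if $JU$ is. Reflexivity of $\sqsubseteq_\ell$ gives $U\subseteq JU$. Extending twice with the same supply, and using transitivity of $\sqsubseteq_\ell$, gives $JJU\subseteq JU$ and $JU\cap JV\subseteq J(U\cap V)$.

Let $a\in H$ and $w\in JU_x$ for all $x\in a$. Fix $w'\supseteq w$ in $P$ and a supply $\ell$. By weak genericity there is a surjection $p:A\to a$ with $A$ stable. The supplies $\ell_n(k)=\ell(\langle n,k\rangle)$ have pairwise disjoint ranges. By tracking choose for each $n\in A$ a tree
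\[ v_n\in U_{p(n)}\quad\text{with}\quad w'\sqsubseteq_{\ell_n}v_n. \]
Put $v=w'\cup\bigcup_{n\in A}v_n$. This is a tree and $w'\sqsubseteq_\ell v$. If it is branchless, then it lies in every $U_x$ and we are done.

Suppose that $\neg\neg(f{\restriction}m\in v)$ for all $m$. Since $w'$ is branchless, $\neg\neg\exists k\,(f{\restriction}k\notin w')$. We are proving a contradiction, so we may assume that we have such a $k$, and that $f{\restriction}k\in v_n$ for some $n\in A$. Then $f{\restriction}k$ ends in a value of $\ell_n$.

We claim that $f{\restriction}m\in v$ implies $f{\restriction}m\in v_n$. This is clear for $m\leq k$. If $m>k$ then $f{\restriction}m\notin w'$, so $f{\restriction}m\in v_{n'}$ for some $n'\in A$. Hence $f{\restriction}k\in v_{n'}$, so $f{\restriction}k$ also ends in a value of $\ell_{n'}$, and $n'=n$. By the claim $\neg\neg(f{\restriction}m\in v_n)$ for all $m$. This is impossible, because $v_n$ is branchless.
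\end{proof}

For $s\in\omega^{<\omega}$ let $O_s=\set{w\in P\mid s\in w}$. The \emph{generic tree} is the name $g=\set{(\check s,JO_s)\mid s\in\omega^{<\omega}}$.

\begin{lemma}\label{generic}
It is forced that $g$ is pruned and contains $\nil$. If $z\in H$ is pruned and contains $\nil$, then no condition forces $\check z\subseteq g$.
\end{lemma}

\begin{proof}
We first show that $JO_s=O_s$. This is clear for $s=\nil$. Otherwise let $w\in JO_s$, and take a supply $\ell$ that omits the last entry of $s$. There is a $v\ni s$ with $w\sqsubseteq_\ell v$, and so $s\in w$. With Lemma \ref{abs} we conclude that
\[ w\Vdash\check s\in g\iff s\in w. \]

Let $s\in w$. Given $w'\supseteq w$ in $P$ and a supply $\ell$, put $v=w'\cup\set{s^\frown\ell(0)}$. This tree is branchless, because all its sufficiently long nodes lie in $w'$. Also $w'\sqsubseteq_\ell v$. So $w\in J(\bigcup_kO_{s^\frown k})$, and $g$ is forced to be pruned.

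If $w\Vdash\check z\subseteq g$, then $z\subseteq w$. By the last part of Theorem \ref{H} there is an $f$ with $f{\restriction}m\in z$ for all $m$. This contradicts $w\in P$.
\end{proof}

\begin{theorem}\label{elem}
$\CZF+\REA+\CC$ does not prove $\NID_1$.
\end{theorem}

\begin{proof}
Suppose that it does, and reason in $\IZFr+\PAx+\RDC$. By Lemmas \ref{dist} and \ref{true}, the site of branchless trees forces $\IZF+\REA+\CC$. By Theorem \ref{H} and Proposition \ref{pres}, it forces that $\check H$ is inaccessible and witnesses $\REA$ and $\CC$.

By Theorem \ref{transfer} it therefore forces that some member of $\check H$ generates the pruned sets. Apply this to $\nil\in g$. Since $\check H$ is transitive, it is forced that some pruned $z\in\check H$ satisfies $\nil\in z\subseteq g$. Because $U$ is inhabited whenever $JU$ is, some condition forces this of a particular $\check z$ with $z\in H$. By Lemma \ref{abs}, $z$ is pruned and contains $\nil$. This contradicts Lemma \ref{generic}.

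So $\IZFr+\PAx+\RDC$ is inconsistent. But this theory is realized over $\ZFC$, by Proposition \ref{sound} and the facts recalled before it.
\end{proof}

\begin{corollary}
$\CZF+\REA+\CC$ proves neither finitary $\NID$, nor the set generation axiom, nor any of the equivalents of elementary and finitary $\NID$ given in \cite{HIKN}.
\end{corollary}

\begin{remark}
The proof uses a single instance of $\NID_1$, whose rules are a recursive set of rules on a countable set.
\end{remark}

\subsection{Finitary definitions}

To separate the finitary principle from the elementary one, we use a site that is distributive for all index sets. We work classically, in $\ZF+\neg\DC$, and take for $S$ the class $V$ of all sets.

Since $\DC$ fails, there is a nonempty set $T$ of finite sequences, closed under initial segments, in which every sequence has a proper extension but which has no infinite branch. The \emph{level} $|q|$ of a dyadic rational $q\in(0,1)$ is the least $n$ for which $2^nq$ is an integer. For $q<q'$ let $m(q,q')$ be the least level of a dyadic rational in $[q,q']$.

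\begin{definition}
Let $Q$ be the set of pairs $(t,q)$, where $q\in(0,1)$ is dyadic and $t\in T$ has length $|q|$. We put $(t,q)\prec(t',q')$ if $q<q'$ and the first $m(q,q')$ entries of $t$ and $t'$ agree.
\end{definition}

\begin{lemma}\label{order}
The relation $\prec$ is transitive and dense, and has no minimal element. No nonempty $F\subseteq Q$ is closed under all the rules
\[ (\set{b,b'},\ \set{c\mid c\prec b\text{ and }c\prec b'})\qquad(b,b'\in Q). \tag{$*$} \]
\end{lemma}

\begin{proof}
Transitivity follows from $m(q,q'')=\min(m(q,q'),m(q',q''))$ for $q<q'<q''$. To go below $(t,q)$, take $r<q$ of higher level and extend $t$ to length $|r|$.

Let $(t,q)\prec(t',q')$, and let $d\in[q,q']$ have level $m=m(q,q')$. If $q<d<q'$, then $(t{\restriction}m,d)$ lies between them. Otherwise one of $t$ and $t'$ has length $m$, and so is an initial segment of the other. Take $r\in(q,q')$ of level above $|q|$ and $|q'|$, and extend the longer sequence to a $t''$ of length $|r|$. Then $(t'',r)$ lies between them.

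Suppose that $F$ is nonempty and closed. Let $x$ be the infimum of its second coordinates, which is not attained. For each $n$ there is an $\epsilon>0$ such that $(x,x+\epsilon)$ contains no dyadic rational of level at most $n$. Consider two members of $F$ with second coordinates in this interval. They have a common predecessor in $F$, and the first $n$ entries of both agree with those of that predecessor. So these entries form a sequence $t_n\in T$ that depends only on $F$ and $n$. The $t_n$ form an infinite branch of $T$, a contradiction.
\end{proof}

We make $Q$ a site. A condition $c$ is stronger than $b$ if $c\preceq b$, and
\[ JU=\set{b\mid c\in U\text{ for all }c\prec b}. \]
Transitivity makes $JU$ an upset, density gives $JJU\subseteq JU$, and the absence of minimal elements makes $U$ inhabited if $JU$ is. The operator $J$ preserves all intersections, so the site is $V$-distributive. By Proposition \ref{pres} it forces that $\check V$ is inaccessible.

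\begin{lemma}\label{wit}
It is forced that $\check V$ witnesses $\NID_1$. It is not forced that $\check V$ witnesses $\NID_2$.
\end{lemma}

\begin{proof}
Fix a set of elementary rules on a set $X$, and let $G$ be the set of all closed subsets in the ground model. Suppose that $b$ forces that $Y$ is closed and $\check x\in Y$. For $c\prec b$ put
\[ z_c=\set{u\in X\mid d\Vdash\check u\in Y\text{ for some $d$ with }c\prec d\preceq b}. \]
Then $x\in z_c$ and $c\Vdash\check z_c\subseteq Y$. To see that $z_c$ is closed, let $(\set u,e)$ be a rule and let $d$ witness $u\in z_c$. Since $d\Vdash\exists v\in\check e\,(v\in Y)$, each $d'\prec d$ forces $\check v\in Y$ for some $v\in e$. By density we can take $c\prec d'\prec d$, and then $v\in z_c$. So each $c\prec b$ forces $\exists z\in\check G\,(\check x\in z\subseteq Y)$, and hence so does $b$. This proves the first claim.

For the second, let $h=\set{(\check b,J\set{c\mid c\preceq b})\mid b\in Q}$. We show that $h$ is forced to be closed under the rules $(*)$. Let $c$ force $\check b\in h$ and $\check b'\in h$, and let $d\prec c$. Choose $d'$ with $d\prec d'\prec c$. Then $d'\preceq b$ and $d'\preceq b'$, so $d$ is a common predecessor of $b$ and $b'$, and $d\Vdash\check d\in h$. As $d\prec c$ was arbitrary, $c$ forces that $h$ contains a common predecessor.

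Each $b$ forces $\check b\in h$. If $\check V$ were forced to witness $\NID_2$, then some condition would force some $\check F$ to be inhabited and closed. By Lemma \ref{abs} this contradicts Lemma \ref{order}.
\end{proof}

\begin{theorem}\label{fin}
$\CZF+\NID_1$ does not prove $\NID_2$, and so does not prove finitary $\NID$.
\end{theorem}

\begin{proof}
The theory $\ZF+\neg\DC$ is consistent \cite{Jech}. In it, the site $Q$ forces $\IZF$, and hence $\NID_1$. Theorem \ref{transfer} with $\Gamma=\set{\NID_1}$ and $S=\check V$ would turn a proof of $\NID_2$ into a contradiction with Lemma \ref{wit}.
\end{proof}

\subsection{Relation reflection}

Here we change the base of the realizability model, using the following result.

\begin{theorem}[Friedman, Gitman, Kanovei \cite{FGK}]\label{fgk}
There is a formula $\theta(A,B)$ of second-order arithmetic such that $\ZF+\CC$ is consistent with the following: for each $A\subseteq\omega$ there is a $B\subseteq\omega$ with $\theta(A,B)$, but no $Z\subseteq\omega$ satisfies $\forall n\,\theta((Z)_n,(Z)_{n+1})$. Here $(Z)_n=\set{k\mid\langle n,k\rangle\in Z}$.
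\end{theorem}

Set parameters in $\theta$ would not affect the argument below.

\begin{theorem}\label{rrs}
$\CZF+\Sep+\REA+\PAx+\DC$ is consistent with the negation of an instance of $\RRS$. In particular, it does not prove $\RDC$.
\end{theorem}

\begin{proof}
Construct $V(\mathcal K)$ over a base as in Theorem \ref{fgk}. By Proposition \ref{sound} it realizes $\IZFr$. By Lemma \ref{neg} it realizes two more statements.
\begin{enumerate}
\item For each stable $A$ there is a stable $B$ with $\theta^s(A,B)$. Indeed, neither the realizer of the stability of $\bar B$ nor the realizer of $\theta^s(\bar A,\bar B)$ depends on $A$ or $B$.
\item No stable $Z$ satisfies $\forall n\,\theta^s((Z)_n,(Z)_{n+1})$.
\end{enumerate}

We now reason in $\IZFr$ with (1) and (2). By Corollary \ref{Hmodel}, the class $H$ satisfies the theory in the statement. It contains all subsets of $\omega$, so $\theta^s$ has the same meaning in $H$ as outside. By (1), the hypothesis of $\RRS$ holds in $H$ for the class of stable sets and the relation $\theta^s$.

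Suppose that the conclusion holds in $H$ for the subset $\set\emptyset$. Then some inhabited $b\in H$ consists of stable sets and satisfies $\forall A\in b\,\exists B\in b\,\theta^s(A,B)$. Theorem \ref{H} gives a sequence $(A_n)$ in $b$ with $\theta^s(A_n,A_{n+1})$ for all $n$. The set $\set{\langle n,k\rangle\mid k\in A_n}$ is stable, which contradicts (2). So $H$ satisfies the negation of this instance. The last claim follows because $\RDC$ implies $\RRS$ \cite{Acz}.
\end{proof}

\section{Conclusion}

\subsection{Summary}

Fullness, elementary $\NID$ and finitary $\NID$ give a strictly increasing sequence of theories,
\[ \CZF\ \subsetneq\ \CZF+\NID_1\ \subsetneq\ \CZF+\text{finitary }\NID. \]
The first inclusion stays strict in the presence of $\REA$ and $\CC$. Relation reflection is not provable in $\CZF$, even with $\Sep$, $\REA$, $\PAx$ and $\DC$. Since $\ZFC$ proves all of these principles, they are independent of the theories in question.

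\subsection{Comparisons}

\paragraph{Stekelenburg.} Our two axioms are set-theoretic counterparts of weak genericity and the tracking principle in Chapter 1 of \cite{Ste}. They go back to Shanin's principle and extended Church's thesis. Section \ref{real} follows the method of Chapter 3 of that thesis, where modest sets are studied through these properties. The thesis does not discuss $\NID$ or $\RRS$.

\paragraph{Lubarsky, Streicher, van den Berg and Moerdijk.} The subcountable model of $\CZF+\Sep$ is due to these authors \cite{Lub,Str,BM}. Over $\ZFC$ it satisfies $\RDC$, so by itself it separates none of our principles. What we add is the forcing over it and the change of base.

\paragraph{Jensen, Friedman, Gitman and Kanovei.} Trees without infinite branches are the supports in Jensen's model of countable choice without dependent choice (see \cite{Jech}), and again in \cite{FGK}. They suggested our conditions. Theorem \ref{rrs} transfers the result of \cite{FGK}, and the hard part of its proof is theirs. Theorems \ref{elem} and \ref{fin} do not depend on that paper.

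\paragraph{Smory\'nski and Raney.} Putting a new node below a Kripke model is a standard way to derive rules for intuitionistic theories \cite{Smo}. The passage from a dense transitive relation to a completely distributive lattice, which underlies the site $Q$, goes back to Raney \cite{Ran}.

\subsection{Directions for future research}

The second stage of our Kripke models satisfies Powerset, so these models satisfy $\neg\neg\NID$. We have shown that $\NID_1$ is unprovable, but not that its negation is consistent with $\CZF$.

We also do not know whether $\CZF+\Sep$ proves $\NID_1$. Our construction cannot decide this. With $\Sep$ there would be a subset of $\set\emptyset$ that is inhabited exactly when Powerset holds, and Strong Collection on it would bring a generating set down from the second stage.

Finally, our counterexample to $\RRS$ depends on the stable subsets of $\omega$ forming a proper class. We leave open whether $\IZF$ proves $\RRS$.

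\begin{thebibliography}{99}
\bibitem{Acz} P. Aczel. The relation reflection scheme. \emph{Math. Logic Quart.} 54 (2008), 5--11.
\bibitem{AINS} P. Aczel, H. Ishihara, T. Nemoto and Y. Sangu. Generalized geometric theories and set-generated classes. \emph{Math. Structures Comput. Sci.} 25 (2015), 1466--1483.
\bibitem{AR} P. Aczel and M. Rathjen. \emph{Notes on constructive set theory}. Report 40, Institut Mittag-Leffler, 2001.
\bibitem{vdB} B. van den Berg. Non-deterministic inductive definitions. \emph{Arch. Math. Logic} 52 (2013), 113--135.
\bibitem{BM} B. van den Berg and I. Moerdijk. Aspects of predicative algebraic set theory II: realizability. \emph{Theoret. Comput. Sci.} 412 (2011), 1916--1940.
\bibitem{FGK} S.-D. Friedman, V. Gitman and V. Kanovei. A model of second-order arithmetic satisfying AC but not DC. \emph{J. Math. Log.} 19 (2019), 1850013.
\bibitem{Gra} R. J. Grayson. Heyting-valued models for intuitionistic set theory. In \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, 402--414.
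\bibitem{HIKN} A. Hirata, H. Ishihara, T. Kawai and T. Nemoto. Equivalents of the finitary non-deterministic inductive definitions. \emph{Ann. Pure Appl. Logic} 170 (2019), 1256--1272.
\bibitem{IN} H. Ishihara and T. Nemoto. Non-deterministic inductive definitions and fullness. In \emph{Concepts of Proof in Mathematics, Philosophy, and Computer Science}, De Gruyter, 2016.
\bibitem{Jech} T. Jech. \emph{The Axiom of Choice}. North-Holland, 1973.
\bibitem{Lub} R. S. Lubarsky. CZF and second order arithmetic. \emph{Ann. Pure Appl. Logic} 141 (2006), 29--34.
\bibitem{McC} D. C. McCarty. \emph{Realizability and Recursive Mathematics}. PhD thesis, Oxford, 1984.
\bibitem{Ran} G. N. Raney. A subdirect-union representation for completely distributive complete lattices. \emph{Proc. Amer. Math. Soc.} 4 (1953), 518--522.
\bibitem{Rat} M. Rathjen. Realizability for constructive Zermelo--Fraenkel set theory. In \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, 2006, 282--314.
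\bibitem{Smo} C. Smory\'nski. Applications of Kripke models. In A. S. Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.
\bibitem{Ste} W. P. Stekelenburg. \emph{Realizability Categories}. PhD thesis, Utrecht, 2013. arXiv:1301.2134.
\bibitem{Str} T. Streicher. Realizability models for $\CZF+\neg\mathrm{Pow}$. Note, 2005.
\end{thebibliography}

\end{document}
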